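\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\bar{\mathbf{n}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\def\sumstar{\mathop{\sum\nolimits^{\ast}}}

\begin{document}

\title[The second moment formula for twisted modular $L$-functions]{A short proof of the second moment formula for twisted modular $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blomer and Mili\'cevi\'c evaluated the sum of $L(1/2,f_1\otimes\chi)\overline{L(1/2,f_2\otimes\chi)}$ over the primitive characters modulo $q$, saving a power of $q$ whenever $q$ has a divisor of intermediate size. We give a short proof of their theorem, with no restriction at the primes $2$ and $3$. The off-diagonal term is estimated by means of Deligne's bound for Hecke eigenvalues, Weil's bound for a single Kloosterman sum and the Cauchy--Schwarz inequality. The argument uses no circle method, spectral theory, Bessel functions or $p$-adic stationary phase.
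\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}

An asymptotic formula for a moment of $L$-functions is most useful when its error term saves a power, since this leaves room for a mollifier or an amplifier. For a fixed cusp form, Good \cite{Go} obtained such a formula for the mean square along the critical line. The corresponding problem for Dirichlet twists at the central point resisted much longer. Stefanicki \cite{St} and Gao, Khan and Ricotta \cite{GKR} found the leading term for certain moduli, saving less than a logarithm, and Young \cite{Y} saved a power for prime moduli in the Eisenstein case. The first power saving for cusp forms is due to Blomer and Mili\'cevi\'c \cite{BM}. Their proof is long, and the purpose of this paper is to give a short one.

For $j=1,2$ let
\[ f_j(z)=\sum_{n\geq1}\lambda_j(n)n^{(\kappa_j-1)/2}e(nz),\qquad\lambda_j(1)=1, \]
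be a holomorphic Hecke cusp form of weight $\kappa_j$ for ${\rm SL}_2(\mathbb Z)$. Write $\psi(q)$ for the number of primitive characters modulo $q$, and put
\[ Q(s)=\prod_{p\mid q}\Bigl(1-\frac{\lambda_1(p)\lambda_2(p)}{p^s}+\frac{\lambda_1(p^2)+\lambda_2(p^2)}{p^{2s}}-\frac{\lambda_1(p)\lambda_2(p)}{p^{3s}}+\frac1{p^{4s}}\Bigr)\Bigl(1-\frac1{p^{2s}}\Bigr)^{-1}. \]

\begin{theorem}\label{main}
Suppose that $\kappa_1\equiv\kappa_2\pmod 4$. Let $q\in\mathbb N$, let $q_1$ be any divisor of $q$, and put
\[ \delta=\min\bigl(1,\;q_1^{-1/8}+(q/q_1^2)^{-1/10}\bigr). \]
Then
\begin{equation}\label{formula}
\sumstar_{\chi\bmod q}L(1/2,f_1\otimes\chi)\overline{L(1/2,f_2\otimes\chi)}=\frac{2}{\zeta(2)}\psi(q)M(f_1,f_2,q)+O_{f_1,f_2,\eps}(q^{1+\eps}\delta),
\end{equation}
where
\[ M(f_1,f_2,q)=\begin{cases}\displaystyle Q(1)L(1,{\rm sym}^2f_1)\Bigl(\log q+c_0+\frac{Q'(1)}{Q(1)}\Bigr),&f_1=f_2,\\[2mm] Q(1)L(1,f_1\times f_2),&f_1\neq f_2,\end{cases} \]
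and
\[ c_0=\gamma-\log(2\pi)+\frac{\Gamma'(\kappa_1/2)}{\Gamma(\kappa_1/2)}+\frac{L'(1,{\rm sym}^2f_1)}{L(1,{\rm sym}^2f_1)}-\frac{2\zeta'(2)}{\zeta(2)}. \]
\end{theorem}

Since $\delta\leq q_1^{-1/22}+(q/q_1^2)^{-1/22}$, this contains \cite[Theorem 1]{BM}, and the hypothesis $(q,6^\infty)\mid q_1$ made there is not needed. (We follow the numbering of the arXiv version.)

The main term for $f_1=f_2$ differs from the one printed in \cite{BM} in two places. There, $Q(s)\prod_{p\mid q}(1-p^{-s})^{-1}$ stands for $Q(s)$, and $\frac12\log(2\pi)$ stands for $\log(2\pi)$. Both are slips in the evaluation of a residue: the integral \eqref{diag} below is the same as the one in \cite[Section 3.1]{BM}. The Euler product given here agrees with that of \cite{GKR}.

Theorem \ref{main} gives no power saving if $q$ is close to a prime or to a product of two primes of the same size. Prime moduli were settled in \cite{BFKMM,KMS}, and arbitrary moduli by Mili\'cevi\'c, Qin and Wu \cite{MQW} and by Pascadi \cite{Pa}. Blomer and Pascadi \cite{BP} have since saved $q^{-1/90}$ for all $q$. We do not reprove these extensions. They rest on deeper bounds for bilinear forms in Kloosterman sums, and to our knowledge all of them retain the spectral treatment of shifted convolution sums from \cite{BM}.

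\subsection{The methods}

We keep the general plan of \cite{BM}. One has to bound sums of $\lambda_1(m)\lambda_2(n)$ over $m\equiv n\pmod q$, where $m$ and $n$ have sizes $M\leq N$ with $MN\leq q^2$. If $N/M$ is somewhat less than $q$, this is an average of shifted convolution sums. Otherwise the functional equation turns it into a bilinear form in Kloosterman sums. What is new is the proof of the estimate in each of these two ranges.

The shifted convolution estimate must not lose anything to the Ramanujan conjecture for Maa{\ss} forms. In \cite[Sections 5--8]{BM} this is achieved with Jutila's circle method, Voronoi summation, the Kuznetsov formula, the spectral large sieve and an explicit basis of oldforms. We regard the sum with shift $h$ as the $h$-th Fourier coefficient of a bounded function on $\Gamma_0(\ell)\backslash{\rm PSL}_2(\mathbb R)$, and so as an inner product with a compactly supported Poincar\'e series $\cP_h$. Cauchy's inequality removes the cusp forms and leaves the norm of $\sum_{r\leq R}r^{-1/2}\cP_{qr}$, where $R\approx N/q$. The inner products $\langle\cP_m,\cP_n\rangle$ are sums of Kloosterman sums, and by Selberg's identity they depend essentially on the product $mn$ alone. Ignoring common divisors, we therefore have
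\[ \Bigl\|\sum_{r\leq R}\frac{\cP_{qr}}{\sqrt r}\Bigr\|^2\approx\Bigl\langle\cP_{q^2},\sum_{r_1,r_2\leq R}\frac{\cP_{r_1r_2}}{\sqrt{r_1r_2}}\Bigr\rangle, \]
and we apply Cauchy's inequality a second time. The series $\cP_n$ with $n\leq R^2$ are exactly orthogonal, and $\|\cP_{q^2}\|$ is controlled by Weil's bound.

This regrouping is a geometric counterpart of the use of H\"older's inequality and Hecke multiplicativity in \cite[Section 5]{BM}. Pairing with Poincar\'e series is Selberg's approach to shifted convolutions \cite{Se}. Our inner product formula and the bound for $\|\cP_m\|$ are versions of the geometric side of Kuznetsov's work \cite{Ku}. Working on the group with translated vectors and Sobolev norms follows Blomer and Harcos \cite{BH} and Venkatesh \cite{Ve}. Closest in spirit is the work of Grimmelt and Merikoski \cite{GM1,GM2}, who treat determinant equations without the Kuznetsov formula but keep a spectral expansion.

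\subsection{Bilinear forms in Kloosterman sums}

In the second range we use the following bound, in which $\|\cdot\|$ is the $\ell^2$-norm.

\begin{theorem}\label{bilinear}
Let $s\mid q$, $(u,q)=1$, $0<M\leq q$ and $N>0$. Let $(\alpha_m)_{m\leq M}$ and $(\beta_n)_{n\leq N}$ be complex sequences with $\alpha_m=0$ for $(m,q)>1$. Then
\[ \Bigl|\sum_{m\leq M}\sum_{n\leq N}\alpha_m\beta_nS(um,n;q)\Bigr|^2\ll_\eps q^{2+\eps}\|\alpha\|^2\|\beta\|^2\Bigl(\frac{Ns}{q}+\frac{M+s}{(qs)^{1/2}}\Bigr). \]
\end{theorem}

A bound of essentially this strength appears, with some restrictions, in the journal version of \cite{BM}, and in general in \cite[Sections 2--3]{MQW}. We therefore claim no novelty for the exponents in either theorem. Like those proofs, ours is a form of Heath-Brown's $q$-analogue of van der Corput's method \cite{HB}. The earlier arguments split $m$ into classes modulo $s$, factor the Kloosterman sums, and evaluate them at prime powers by $p$-adic square roots. We split the variable \emph{inside} the Kloosterman sum instead. The resulting complete sums are averages of ordinary Kloosterman sums to an auxiliary modulus, so all $q$ and $s$ can be treated at once.

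\medskip

Throughout, $\eps>0$ is arbitrarily small and may change from line to line. Implied constants may depend on $\eps$, $f_1$ and $f_2$. A star restricts a sum to primitive characters or to reduced residues, and $\tau$ is the divisor function.

\section{Preliminaries}

\subsection{Cusp forms}

The eigenvalues $\lambda_j(n)$ are real, and $|\lambda_j(n)|\leq\tau(n)$ by Deligne \cite{De}. We use the weight
\[ V_j(y)=\frac{(2\pi y)^{\kappa_j/2}e^{-2\pi y}}{\Gamma(\kappa_j/2)},\qquad\widehat V_j(z)=\int_0^\infty V_j(y)y^z\frac{dy}y=\frac{\Gamma(\kappa_j/2+z)}{(2\pi)^z\Gamma(\kappa_j/2)}. \]
For all $n\in\mathbb N$ and $N>0$, Deligne's bound gives
\begin{equation}\label{size}
\frac{\lambda_j(n)}{\sqrt n}V_j\Bigl(\frac nN\Bigr)\ll N^{-1/2+\eps}e^{-2n/N}.
\end{equation}
For a primitive character $\chi$ modulo $q$ with Gau{\ss} sum $\mathfrak g(\chi)$, let
\[ \Theta_j(\chi,N)=\sum_{n\geq1}\frac{\lambda_j(n)\chi(n)}{\sqrt n}V_j\Bigl(\frac nN\Bigr). \]
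Up to normalization this is the value of the twisted form at $i/N$. The functional equation \cite[Proposition 14.20]{IK} and Hecke's integral representation take the form
\begin{equation}\label{hecke}
\Theta_j(\chi,N)=i^{\kappa_j}\frac{\mathfrak g(\chi)^2}{q}\,\Theta_j\Bigl(\bar\chi,\frac{q^2}N\Bigr),\qquad L(1/2,f_j\otimes\chi)=\int_0^\infty\Theta_j(\chi,N)\frac{dN}N.
\end{equation}

From Rankin--Selberg theory we need the identity
\begin{equation}\label{RS}
\sum_{(n,q)=1}\frac{\lambda_1(n)\lambda_2(n)}{n^s}=Q(s)\frac{L(s,f_1\times f_2)}{\zeta(2s)}\qquad(\Re s>1).
\end{equation}
The function $L(s,f_1\times f_2)$ continues to $\Re s>1/2$ with polynomial growth in vertical strips. It is holomorphic there if $f_1\neq f_2$. If $f_1=f_2$, it equals $\zeta(s)L(s,{\rm sym}^2f_1)$, and its only pole there is a simple one at $s=1$.

\subsection{Characters and Kloosterman sums}

For $(u,q)=1$ we have
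\begin{equation}\label{orth}
\sumstar_{\chi\bmod q}\chi(u)=\sum_{d\mid(q,u-1)}\varphi(d)\mu(q/d).
\end{equation}
The Kloosterman sums $S(m,n;c)=\sum^*_{x\bmod c}e((m\bar x+nx)/c)$ satisfy Weil's bound \cite[Corollary 11.12]{IK}
\begin{equation}\label{weil}
|S(m,n;c)|\leq\tau(c)(m,n,c)^{1/2}c^{1/2}
\end{equation}
and Selberg's identity
\begin{equation}\label{selberg}
S(m,n;c)=\sum_{k\mid(m,n,c)}k\,S\Bigl(\frac{mn}{k^2},1;\frac ck\Bigr).
\end{equation}
The latter has well-known elementary proofs (see \cite{Xi}), and we recall one. Sum $e((x+ny)/c)$ over all $x,y$ modulo $c$ with $xy\equiv m$. For fixed $y$ the solutions $x$, if any, form a class modulo $c/(y,c)$. So only units $y$ contribute, and we get the left side of \eqref{selberg}. For fixed $x=kx'$ with $k=(x,c)$, we need $k\mid m$ and $y\equiv(m/k)\overline{x'}\pmod{c/k}$. The sum over $y$ vanishes unless $k\mid n$, and summing over $x'$ gives the right side.

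\section{The core argument}

Here we deduce Theorem \ref{main} from two propositions, whose proofs occupy the remaining sections.

\subsection{The main term}

Let
\[ \cT(M,N)=\sumstar_{\chi\bmod q}\Theta_1(\chi,M)\Theta_2(\bar\chi,N). \]
Since $i^{\kappa_1+\kappa_2}=1$ and $\mathfrak g(\chi)^2\mathfrak g(\bar\chi)^2=q^2$, the first formula in \eqref{hecke} gives $\cT(M,N)=\cT(q^2/M,q^2/N)$. By the second, the left side of \eqref{formula} equals
\begin{equation}\label{start}
2\iint_{MN\leq q^2}\cT(M,N)\frac{dM\,dN}{MN}.
\end{equation}
Using \eqref{orth}, we write $\cT=\mathcal D+\cE$ with
\begin{align}
\mathcal D(M,N)&=\psi(q)\sum_{(n,q)=1}\frac{\lambda_1(n)\lambda_2(n)}nV_1\Bigl(\frac nM\Bigr)V_2\Bigl(\frac nN\Bigr),\nonumber\\
\cE(M,N)&=\sum_{d\mid q}\varphi(d)\mu\Bigl(\frac qd\Bigr)\sum_{\substack{m\equiv n\bmod d\\ m\neq n,\ (mn,q)=1}}\frac{\lambda_1(m)\lambda_2(n)}{\sqrt{mn}}V_1\Bigl(\frac mM\Bigr)V_2\Bigl(\frac nN\Bigr).\label{defE}
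\end{align}
The function $x\mapsto\iint_{y_1y_2\geq x}V_1(y_1)V_2(y_2)\,dy_1dy_2/(y_1y_2)$ has Mellin transform $\widehat V_1(z)\widehat V_2(z)/z$. Hence, by \eqref{RS}, the contribution of $\mathcal D$ to \eqref{start} is
\begin{equation}\label{diag}
\frac{2\psi(q)}{2\pi i}\int_{(1)}Q(1+2z)\frac{L(1+2z,f_1\times f_2)}{\zeta(2+4z)}\widehat V_1(z)\widehat V_2(z)q^{2z}\frac{dz}z.
\end{equation}
We move the contour to $\Re z=-1/8$, where $Q(1+2z)\ll q^\eps$. The new line contributes $O(q^{3/4+\eps})$, which is acceptable because $\delta\geq q^{-1/8}$. If $f_1\neq f_2$, the residue of the integrand at $z=0$ is $Q(1)L(1,f_1\times f_2)/\zeta(2)$. If $f_1=f_2$, the integrand is $\zeta(1+2z)Z(z)/z$ with
\[ Z(z)=\frac{Q(1+2z)L(1+2z,{\rm sym}^2f_1)}{\zeta(2+4z)}\,\frac{\Gamma(\kappa_1/2+z)^2}{\Gamma(\kappa_1/2)^2}\Bigl(\frac q{2\pi}\Bigr)^{2z}, \]
and the residue is $\gamma Z(0)+\frac12Z'(0)$. In both cases it equals $M(f_1,f_2,q)/\zeta(2)$.

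\subsection{The off-diagonal term}

The sum of $e^{-m/M-n/N}$ over all $n>m\geq1$ with $n\equiv m\pmod d$ is at most $MN/d$, and the same holds for $m>n$. So \eqref{size} gives
\begin{equation}\label{trivial}
\cE(M,N)\ll q^\eps(MN)^{1/2}e^{-1/M-1/N}\qquad(MN\leq q^2).
\end{equation}
In particular, the integral of $\cE$ over the part of \eqref{start} with $\min(M,N)<1/q$ is $O(1)$. The rest of the region has measure $O(\log^22q)$. Interchanging $f_1$ and $f_2$ if necessary, we see that it suffices to prove
\begin{equation}\label{goal}
\cE(M,N)\ll q^{1+\eps}\delta
\end{equation}
in the range
\begin{equation}\label{range}
1/q\leq M\leq N,\qquad MN\leq q^2.
\end{equation}

\begin{prop}\label{unbalanced}
If \eqref{range} holds, $M\leq q^{3/4}$ and $q_1\mid q$, then
\[ \cE(M,N)\ll q^{1+\eps}\Bigl(\frac{qq_1}N+\frac{M+q_1}{(qq_1)^{1/2}}\Bigr)^{1/2}. \]
\end{prop}

\begin{prop}\label{balanced}
If \eqref{range} holds, then $\cE(M,N)\ll q^{3/4+\eps}(N/M)^{1/4}$.
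\end{prop}

\subsection{Combining the ranges}

If $MN\leq q^2\delta^2$, then \eqref{goal} follows from \eqref{trivial}. This covers the case $\delta=1$, so we may assume that $\delta<1$, and then
\[ q_1^{-1/2}\leq\delta^4,\qquad q_1q^{-1/2}\leq\delta^5. \]
If $N/M\leq q\delta^4$, then \eqref{goal} follows from Proposition \ref{balanced}. In the remaining case we have $q^2\delta^2<MN\leq q^2$ and $N/M>q\delta^4$. It follows that $M<q^{1/2}\delta^{-2}\leq q^{3/4}$ and $N>q^{3/2}\delta^3$, whence
\[ \frac{qq_1}N+\frac{M}{(qq_1)^{1/2}}+\Bigl(\frac{q_1}q\Bigr)^{1/2}\leq\delta^2+\delta^2+\delta^5. \]
Now \eqref{goal} follows from Proposition \ref{unbalanced}. This proves Theorem \ref{main}.

\section{The unbalanced range}

We deduce Proposition \ref{unbalanced} from Theorem \ref{bilinear}, which is proved in Section \ref{last}. By \eqref{size} we have $\mathcal D(M,N)\ll q^{1+\eps}(M/N)^{1/2}$. This is within the claimed bound since $M\leq q$, so it is enough to estimate $\cT(M,N)$.

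Define
\[ \alpha_m=\frac{\lambda_1(m)}{\sqrt m}V_1\Bigl(\frac mM\Bigr),\qquad\beta_n=\frac{\lambda_2(n)}{\sqrt n}V_2\Bigl(\frac{nN}{q^2}\Bigr) \]
for indices coprime to $q$, and let both sequences vanish elsewhere. For $(mn,q)=1$, opening the Gau{\ss} sums gives
\[ \mathfrak g(\bar\chi)^2\chi(mn)=\sumstar_{u\bmod q}\bar\chi(u)S(um,n;q). \]
Applying \eqref{hecke} to $\Theta_2(\bar\chi,N)$, we obtain
\[ \cT(M,N)=\frac{i^{\kappa_2}}q\sumstar_{u\bmod q}\Bigl(\,\sumstar_{\chi\bmod q}\bar\chi(u)\Bigr)\sum_{m,n}\alpha_m\beta_nS(um,n;q). \]
By \eqref{orth} we have $\sum_u^*|\sum_\chi^*\bar\chi(u)|\leq\tau(q)\varphi(q)$. By \eqref{size} we have $\|\alpha\|,\|\beta\|\ll q^\eps$, and the inner sum may be truncated at $m\leq q^\eps M$ and $n\leq q^{2+\eps}/N$ with an error $O(1)$. Theorem \ref{bilinear} with $s=q_1$ now gives the proposition. \qed

\section{Poincar\'e series}

\subsection{Inner products}

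Let $G={\rm PSL}_2(\mathbb R)$, regard $\Gamma_0(\ell)$ as a subgroup of $G$, and put
\[ \bn(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad\bu(u)=\begin{pmatrix}1&0\\u&1\end{pmatrix},\quad\ba(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\quad\bw(t)=\begin{pmatrix}0&-1/t\\t&0\end{pmatrix}. \]
Almost every $g\in G$ is uniquely of the form $\bn(x)\bu(u)\ba(y)$ with $y>0$, and $dg=dx\,du\,dy/y$ is a Haar measure. The volume of $\Gamma_0(\ell)\backslash G$ is $O(\ell^{1+\eps})$. Matrix multiplication shows that
\begin{gather}
\ba(y)\bn(x)=\bn(xy)\ba(y),\qquad\bu(u)\ba(y)=\ba(y)\bu(uy),\label{commute}\\
\bw(t)\bn(x)\bu(u)\ba(y)=\bn\Bigl(-\frac1{t^2x}\Bigr)\,\bu\bigl(t^2x(1+ux)\bigr)\,\ba\Bigl(\frac y{t^2x^2}\Bigr)\qquad(x\neq0).\label{bruhat}
\end{gather}

Let $\omega$ be a fixed real polynomial restricted to $[0,1]\times[1,2]$ and extended by zero. In this section implied constants may depend on $\omega$. For a parameter $T\geq3$ define
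\[ \Psi\bigl(\bn(x)\bu(u)\ba(y)\bigr)=T^{1/2}e(x)\,\omega(Tu,y), \]
and let $\Psi=0$ elsewhere. With $\Gamma_\infty=\bn(\mathbb Z)$, put
\[ \cP_m(g)=m^{-1/2}\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(\ell)}\Psi(\ba(m)\gamma g)\qquad(m\in\mathbb N). \]
The function $\Psi(\ba(m)\,\cdot\,)$ is bounded and compactly supported on $\Gamma_\infty\backslash G$. So the sum is locally finite, and $\cP_m$ is bounded and compactly supported on $\Gamma_0(\ell)\backslash G$. Inner products and norms refer to $L^2(\Gamma_0(\ell)\backslash G,dg)$.

For a continuous function $F$ on $\Gamma_0(\ell)\backslash G$ we write $F_m(g)=\int_0^1F(\bn(x)g)e(-mx)\,dx$. Unfolding, and using \eqref{commute} to rescale $u$ and $y$, we find
\begin{equation}\label{unfold}
\langle F,\cP_m\rangle=\Bigl(\frac mT\Bigr)^{1/2}\int_0^1\int_1^2F_m\bigl(\ba(1/m)\bu(v/T)\ba(y)\bigr)\,\omega(v,y)\frac{dy}y\,dv.
\end{equation}

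\begin{lemma}\label{gram}
Let $c_\omega=\iint\omega(v,y)^2\,dv\,dy/y$. Then
\[ \langle\cP_m,\cP_n\rangle=c_\omega\mathbf 1_{m=n}+\cK_\ell(m,n),\qquad\cK_\ell(m,n)=\sum_{\substack{c\geq1\\ \ell\mid c}}\frac{S(m,n;c)}{\sqrt{mn}}\,I\Bigl(\frac c{\sqrt{mn}}\Bigr). \]
The function $I$ depends only on $T$ and $\omega$. It satisfies $I(t)\ll t^{-1/2}$ uniformly in $T$, and $I(t)=0$ for $t\geq3/T$.
\end{lemma}

\begin{proof}
Unfolding $\cP_n$ gives
\[ \langle\cP_m,\cP_n\rangle=\frac1{\sqrt{mn}}\int_{\Gamma_\infty\backslash G}\ \sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(\ell)}\Psi(\ba(m)\gamma g)\overline{\Psi(\ba(n)g)}\,dg. \]
The identity coset contributes $c_\omega\mathbf 1_{m=n}$. The other cosets are represented by $\gamma=\bn(\bar d/c)\bw(c)\bn(d/c)$, where $c\geq1$, $\ell\mid c$, $d\in\mathbb Z$ and $d\bar d\equiv1\pmod c$. Summing over $d$ in a fixed class modulo $c$ unfolds the integral to $G$. We then replace $g$ by $\bn(-d/c)\ba(1/n)g$ and use $\ba(m)\bw(c)\ba(1/n)=\bw(c/\sqrt{mn})$. This produces the factor $e((m\bar d+nd)/c)$ and gives the formula with
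\[ I(t)=\int_G\Psi(\bw(t)g)\overline{\Psi(g)}\,dg. \]
By \eqref{bruhat},
\[ I(t)=T\int_1^2\int_0^{1/T}\omega(Tu,y)\int_{\mathbb R}e\Bigl(-x-\frac1{t^2x}\Bigr)\,\omega\Bigl(Tt^2x(1+ux),\frac y{t^2x^2}\Bigr)dx\,du\,\frac{dy}y. \]
On the support of the integrand we have $1/2\leq t^2x^2\leq2$, and hence $0\leq u+1/x\leq2/T$. Therefore $1/|x|\leq2/T$ and $t\leq\sqrt2/|x|<3/T$.

To bound $I(t)$, fix $u$ and $y$. The $x$-axis splits into $O(1)$ intervals on which both arguments of the inner $\omega$ are monotonic, so this weight has supremum and total variation $O(1)$. On the two intervals $1/2\leq t^2x^2\leq2$, the second derivative of the phase has absolute value $2/(t^2|x|^3)\asymp t$. Van der Corput's lemma \cite[Lemma 4.4]{Ti} states that $\int_Je(\theta(x))\,dx\ll\lambda^{-1/2}$ if $\theta$ is real and $|\theta''|\geq\lambda$ on the interval $J$. By partial integration the $x$-integral is $O(t^{-1/2})$, and so is $I(t)$.
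\end{proof}

\subsection{Two mean value estimates}

\begin{lemma}\label{bessel}
Uniformly in $\ell,m\in\mathbb N$ we have
\[ \sum_{n\leq T/3}|\cK_\ell(m,n)|^2\ll1+\frac{m^{1/2+\eps}}T. \]
\end{lemma}

\begin{proof}
By the support of $I$, we have $\cK_\ell(n,n')=0$ for $n,n'\leq T/3$. So the $\cP_n$ with $n\leq T/3$ are orthogonal, and each has norm $c_\omega^{1/2}$. By Lemma \ref{gram} and Bessel's inequality, the sum in question is $O(1+\|\cP_m\|^2)$. Lemma \ref{gram} and \eqref{weil} give
\[ \|\cP_m\|^2\ll1+m^{-1/2}\sum_{c\leq3m/T}\tau(c)(m,c)^{1/2}\ll1+\frac{m^{1/2+\eps}}T.\qedhere \]
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{norm}
Let $d,\ell\in\mathbb N$, $R\geq1$ and $T\geq3R^2$. Then
\[ \Bigl\|\sum_{r\leq R}\frac{\cP_{dr}}{\sqrt r}\Bigr\|\ll(d\ell R)^\eps\Bigl(1+\frac dT\Bigr)^{1/4}. \]
\end{lemma}

\begin{proof}
Inserting \eqref{selberg} into the definition of $\cK_\ell$, we get
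\begin{equation}\label{mult}
\cK_\ell(m,n)=\sum_{k\mid(m,n)}\cK_{\ell/(\ell,k)}\Bigl(\frac{mn}{k^2},1\Bigr).
\end{equation}
In particular $\cK_\ell(m,n)=\cK_\ell(mn,1)$ for coprime $m,n$ and every $\ell$.

We first treat the subsum $U$ over those $r$ with $(r,d\ell)=1$. If $r_1,r_2$ are two such integers, each divisor of $(dr_1,dr_2)$ is uniquely a product $k_1k_2$ with $k_1\mid d$ and $k_2\mid(r_1,r_2)$, and $(\ell,k_1k_2)=(\ell,k_1)$. So \eqref{mult} yields
\[ \cK_\ell(dr_1,dr_2)=\sum_{k_1\mid d}\ \sum_{k_2\mid(r_1,r_2)}\cK_{\ell/(\ell,k_1)}\Bigl(\frac{d^2}{k_1^2},\frac{r_1r_2}{k_2^2}\Bigr). \]
We expand $\|U\|^2$ by Lemma \ref{gram} and collect the terms with $r_1r_2/k_2^2=n$. This gives
\[ \|U\|^2=O(\log2R)+\sum_{k_1\mid d}\ \sum_{n\leq R^2}b_n\,\cK_{\ell/(\ell,k_1)}\Bigl(\frac{d^2}{k_1^2},n\Bigr),\qquad0\leq b_n\leq\frac{\tau(n)}{\sqrt n}\sum_{k_2\leq R}\frac1{k_2}. \]
Here $\sum b_n^2\ll R^\eps$ and $R^2\leq T/3$. Cauchy's inequality and Lemma \ref{bessel} therefore show that $\|U\|^2\ll(dR)^\eps(1+d/T)^{1/2}$.

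In general write $r=r_0r'$ with $r_0\mid(d\ell)^\infty$ and $(r',d\ell)=1$. We apply the bound just proved with $dr_0$ and $R/r_0$ in place of $d$ and $R$. The norm of the full sum is then
\[ \ll(dR)^\eps\Bigl(1+\frac dT\Bigr)^{1/4}\sum_{r_0\mid(d\ell)^\infty}r_0^{-1/4}, \]
and the last sum is $\prod_{p\mid d\ell}(1-p^{-1/4})^{-1}\ll(d\ell)^\eps$.
\end{proof}

\section{Averages of shifted convolution sums}

\subsection{Fourier coefficients of bounded functions}

For a smooth function $F$ on $G$ let
\[ DF(g)=\frac{d}{du}F(g\bu(u))\Big|_{u=0},\qquad AF(g)=\frac d{dy}F(g\ba(y))\Big|_{y=1}. \]
These operators commute with left translations. For the right translate $F^\xi(g)=F(g\ba(\xi))$, the relation \eqref{commute} gives
\begin{equation}\label{translate}
D^aA^b(F^\xi)=\xi^a(D^aA^bF)^\xi.
\end{equation}

\begin{lemma}\label{fourier}
Let $d,\ell\in\mathbb N$, $R\geq1$ and $T\geq3R^2$. Let $F$ be a smooth function on $\Gamma_0(\ell)\backslash G$ such that
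\begin{equation}\label{sup}
|D^aA^bF|\leq\ell^{-1/2}T^a
\end{equation}
for $0\leq a\leq1$ and $0\leq b\leq2$. Then
\[ \sum_{r\leq R}F_{dr}\Bigl(\ba\Bigl(\frac1{dR}\Bigr)\Bigr)\ll(d\ell T)^\eps\Bigl(\frac Td\Bigr)^{1/4}. \]
\end{lemma}

\begin{proof}
The left side is bounded by $\int_0^1|\sum_{r\leq R}e(drx)|\,dx\ll\log2R$, so we may assume that $T\leq d$. We claim that
\begin{equation}\label{claim}
\sum_{r\leq R'}H_{dr}\Bigl(\ba\Bigl(\frac1{dr}\Bigr)\Bigr)\ll(d\ell T)^\eps\Bigl(\frac Td\Bigr)^{1/4}\qquad(1\leq R'\leq R)
\end{equation}
for every smooth $H$ on $\Gamma_0(\ell)\backslash G$ that satisfies \eqref{sup} for $a,b\in\{0,1\}$.

For $m\in\mathbb N$ let $h(v,y)=H_m(g)$ with $g=\ba(1/m)\bu(v/T)\ba(y)$. Then
\[ h(0,1)=\int_0^1\int_1^2\partial_v\partial_y\bigl((1-v)(2-y)h(v,y)\bigr)\,dy\,dv, \]
and by \eqref{commute}
\[ \partial_yh=\frac1y(AH)_m(g),\qquad\partial_vh=\frac yT(DH)_m(g),\qquad\partial_v\partial_yh=\frac1T(DAH)_m(g). \]
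Expanding by the product rule and comparing with \eqref{unfold}, we obtain the identity
\[ H_m(\ba(1/m))=\Bigl(\frac Tm\Bigr)^{1/2}\sum_{a,b\in\{0,1\}}\bigl\langle T^{-a}D^aA^bH,\ \cP_m^{a,b}\bigr\rangle, \]
where $\cP_m^{a,b}$ is the Poincar\'e series formed with the polynomial $\omega_{ab}$, and
\[ \omega_{00}=y,\qquad\omega_{01}=y-2,\qquad\omega_{10}=(v-1)y^2,\qquad\omega_{11}=(1-v)(2-y)y. \]
By \eqref{sup} and the bound for the volume, $\|T^{-a}D^aA^bH\|\ll\ell^\eps$. We sum over $m=dr$ and apply Cauchy's inequality and Lemma \ref{norm}. The result is $O\bigl((d\ell T)^\eps(T/d)^{1/2}(d/T)^{1/4}\bigr)$, which proves \eqref{claim}.

Finally, integrating the derivative of $\xi\mapsto F_{dr}(\ba(\xi/(dr)))$ over $[r/R,1]$ gives
\[ \sum_{r\leq R}F_{dr}\Bigl(\ba\Bigl(\frac1{dR}\Bigr)\Bigr)=\sum_{r\leq R}F_{dr}\Bigl(\ba\Bigl(\frac1{dr}\Bigr)\Bigr)-\int_{1/R}^1\sum_{r\leq\xi R}\bigl((AF)^\xi\bigr)_{dr}\Bigl(\ba\Bigl(\frac1{dr}\Bigr)\Bigr)\frac{d\xi}\xi. \]
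The bound \eqref{claim} applies to $H=F$ and, by \eqref{translate}, to $H=(AF)^\xi$ for $\xi\leq1$. The lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{balanced}}

For $g=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)\in G$ let $(f_j|g)(z)=(cz+d)^{-\kappa_j}f_j(gz)$. We lift $f_j$ to the function
\[ \Phi_j(g)=\frac{(2\pi)^{\kappa_j/2}}{\Gamma(\kappa_j/2)}(f_j|g)(i) \]
on $\Gamma_0(1)\backslash G$, so that
\begin{equation}\label{expansion}
\Phi_j(\bn(x)\ba(y))=\sum_{n\geq1}\frac{\lambda_j(n)}{\sqrt n}V_j(ny)e(nx).
\end{equation}
As $f_j$ is cuspidal, $(f_j|g)(z)\ll(\Im z)^{-\kappa_j/2}$ uniformly in $g$. Each $D^aA^b\Phi_j(g)$ is a fixed linear combination of derivatives of $f_j|g$ at $i$. By Cauchy's integral formula it is therefore bounded on $G$.

Put $K=\max(N/M,M/N)$. We show that the terms of \eqref{defE} with $n>m$ contribute $O(q^{3/4+\eps}K^{1/4})$ whenever $M,N\geq1/q$ and $MN\leq q^2$. No ordering of $M$ and $N$ is assumed here, so the terms with $m>n$ are covered by symmetry.

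Let $X=q^\eps$. By \eqref{size}, the terms with $n-m>XN$ contribute $O(1)$. In the others $n-m=dr$ with $1\leq r\leq R:=XN/d$, and we may suppose that $R\geq1$. To remove the coprimality condition, define $\mu_j$ by
\[ \sum_{k\mid q^2}\mu_j(k)k^{-s}=\prod_{p\mid q}\bigl(1-\lambda_j(p)p^{-s}+p^{-2s}\bigr). \]
Then $\sum_k|\mu_j(k)|\leq\tau(q)^2$, and the Euler product of $L(s,f_j)$ shows that
\[ \mathbf 1_{(n,q)=1}\lambda_j(n)=\sum_{k\mid(n,q^2)}\mu_j(k)\lambda_j(n/k). \]
So it suffices to bound $d\,|\mathcal S|$ for $d\mid q$ and $\ell_1,\ell_2\mid q^2$, where
\[ \mathcal S=\sum_{r\leq R}\ \sum_{\ell_2n-\ell_1m=dr}\frac{\lambda_1(m)\lambda_2(n)}{\sqrt{\ell_1\ell_2mn}}V_1\Bigl(\frac{\ell_1m}M\Bigr)V_2\Bigl(\frac{\ell_2n}N\Bigr). \]

Let $\ell=\ell_1\ell_2$ and
\[ F(g)=\ell^{-1/2}\,\overline{\Phi_1\bigl(\ba(\ell_1)\,g\,\ba(XN/M)\bigr)}\ \Phi_2\bigl(\ba(\ell_2)\,g\,\ba(X)\bigr). \]
This function is left invariant under $\Gamma_0(\ell)$, because $\ba(\ell_j)\Gamma_0(\ell)\ba(\ell_j)^{-1}\subseteq\Gamma_0(1)$. Since $dR=XN$, formulas \eqref{commute} and \eqref{expansion} give
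\[ \mathcal S=\sum_{r\leq R}F_{dr}\Bigl(\ba\Bigl(\frac1{dR}\Bigr)\Bigr). \]
By \eqref{translate} and the product rule, $D^aA^bF\ll\ell^{-1/2}(XK)^a$ for $a\leq1$ and $b\leq2$. Choose $T=3X^2Kq^2/d^2$. Then $T\geq XK$, and $T\geq3R^2$ because $N^2\leq KMN\leq Kq^2$. Lemma \ref{fourier}, applied to a constant multiple of $F$, now gives
\[ d\,|\mathcal S|\ll q^\eps d\Bigl(\frac{Kq^2}{d^3}\Bigr)^{1/4}=q^{1/2+\eps}(dK)^{1/4}\leq q^{3/4+\eps}K^{1/4}. \]
This proves Proposition \ref{balanced}. \qed

\section{Proof of Theorem \ref{bilinear}}\label{last}

\subsection{A complete sum}

For $r\in\mathbb N$ and integers $m_1,m_2,k$ let
\[ \Sigma(m_1,m_2,k;r)=\sum_{\substack{y\bmod r\\(1+ky,r)=1}}e\Bigl(\frac{m_1y\,\overline{(1+ky)}-m_2y}r\Bigr). \]

\begin{lemma}\label{complete}
Let $(m_1,r)=1$ and $g=(k,r)$. Then $\Sigma(m_1,m_2,k;r)$ vanishes unless $m_1\equiv m_2\pmod g$, and its absolute value is at most $\tau(rg)(rg)^{1/2}$.
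\end{lemma}

\begin{proof}
There is a unit $w$ modulo $r$ with $kw\equiv g\pmod r$. Replacing $y$ by $wy$ multiplies $m_1$, $m_2$ and $k$ by $w$, so we may assume that $k=g$.

The numerator of the phase is congruent to $(m_1-m_2)y-m_1gy^2\,\overline{(1+gy)}$. The shift $y\mapsto y+r/g$ changes neither $gy$ nor $gy^2$ modulo $r$. Hence $\Sigma=e((m_1-m_2)/g)\Sigma$, which proves the first assertion.

For the second, note that $z=1+gy$ runs over the units modulo $rg$ with $z\equiv1\pmod g$, and that $gy\bar z\equiv1-\bar z\pmod{rg}$. Detecting the condition on $z$ with additive characters, we find
\[ \Sigma=\sumstar_{\substack{z\bmod rg\\z\equiv1\bmod g}}e\Bigl(\frac{m_1(1-\bar z)+m_2(1-z)}{rg}\Bigr)=e\Bigl(\frac{m_1+m_2}{rg}\Bigr)\frac1g\sum_{t\bmod g}e\Bigl(\frac tg\Bigr)S(m_1,m_2+tr;rg). \]
Since $(m_1,rg)=1$, the bound follows from \eqref{weil}.
\end{proof}

\subsection{Differencing}

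Let $B$ be the bilinear form in Theorem \ref{bilinear}, and put $\widetilde\alpha(y)=\sum_m\alpha_me(umy/q)$. Opening the Kloosterman sum, we have
\[ B=\sum_{n\leq N}\ \sum_{b\bmod s}\beta_n\sumstar_{\substack{x\bmod q\\x\equiv b\bmod s}}\widetilde\alpha(\bar x)e\Bigl(\frac{nx}q\Bigr). \]
Fix a Schwartz function $W\geq0$ with $W\geq1$ on $[0,1]$ whose Fourier transform is supported in $[-1,1]$. We apply Cauchy's inequality in the pair $(n,b)$, insert the weight $W(n/N)$, and use Poisson summation in $n$. This gives
\begin{equation}\label{poisson}
\begin{split}
|B|^2&\leq s\|\beta\|^2\sum_{n\in\mathbb Z}W\Bigl(\frac nN\Bigr)\sumstar_{\substack{x_1,x_2\bmod q\\x_1\equiv x_2\bmod s}}\widetilde\alpha(\bar x_1)\overline{\widetilde\alpha(\bar x_2)}\,e\Bigl(\frac{n(x_1-x_2)}q\Bigr)\\
&\ll sN\|\beta\|^2\sum_{\substack{|h|\leq q/N\\s\mid h}}|C(h)|,
\end{split}
\end{equation}
where, with $x_1=x_2+h$ and $y=\bar x_2$,
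\[ C(h)=\sum_{\substack{y\bmod q\\(y(1+hy),q)=1}}\widetilde\alpha\bigl(y\,\overline{(1+hy)}\bigr)\,\overline{\widetilde\alpha(y)}. \]
Since $M\leq q$, Parseval's identity gives $C(0)\leq q\|\alpha\|^2$.

Now let $h\neq0$ be a multiple of $s$. We remove the condition $(y,q)=1$ by M\"obius inversion. If $\nu\mid y$, then $1+hy$ is automatically coprime to $\nu$, so
\[ C(h)=\sum_{\nu r=q}\mu(\nu)\sum_{m_1,m_2}\alpha_{m_1}\overline{\alpha_{m_2}}\,\Sigma(um_1,um_2,h\nu;r). \]
Put $g=(h\nu,r)$. By Lemma \ref{complete} and the inequality $2|\alpha_{m_1}\alpha_{m_2}|\leq|\alpha_{m_1}|^2+|\alpha_{m_2}|^2$, the sum over $m_1,m_2$ is
\[ \ll q^\eps\|\alpha\|^2\Bigl(\frac Mg+1\Bigr)(rg)^{1/2}. \]
We have $r/g\leq r/(r,s)\leq q/s$, because both $r$ and $s$ divide $q$. Also $rg\leq r\nu(h,r)\leq q(h,q)$. Therefore
\[ C(h)\ll q^\eps\|\alpha\|^2\bigl(M(q/s)^{1/2}+q^{1/2}(h,q)^{1/2}\bigr). \]
Write $h=sh'$, so that $(h,q)\leq s(h',q)$, and recall that $\sum_{1\leq h'\leq Y}(h',q)\leq\tau(q)Y$ for every $Y>0$. Substituting into \eqref{poisson}, we conclude that
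\[ |B|^2\ll q^\eps\|\alpha\|^2\|\beta\|^2\Bigl(sNq+q\bigl(M(q/s)^{1/2}+(qs)^{1/2}\bigr)\Bigr). \]
This is Theorem \ref{bilinear}, and the proof of Theorem \ref{main} is complete. \qed

\end{document}
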